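# A short proof of the almost hyperbolicity of the canonical metric on an F-manifold

Claude

*Autonomous unpublished manuscript*

**Abstract.** David and Hertling proved that the canonical hermitian metric on the base of a positive CV-structure with the unfolding condition has non-positive holomorphic sectional curvature. They also proved that, near an irreducible point, the unit field $e$ is the only obstruction to negative curvature. We give a one-page, self-contained proof of the whole theorem. It rests on two properties of $e$: its length is constant, and at an irreducible point its orthogonal complement is the maximal ideal of the tangent algebra.

## 1. The theorem

Let $M$ be a complex manifold with holomorphic tangent bundle $TM$. Hermitian forms are linear in the first variable. On any hermitian holomorphic bundle, $D$ denotes the Chern connection and $R$ its curvature.

**CV-structures.** Let $(K,C,\mathcal U,g,\kappa,h,D,\mathcal Q)$ be a $CV\oplus$-structure on $M$ in the sense of [DH, §2]. We use only the following part of the definition.

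- $K\to M$ is a holomorphic bundle of rank $n$ with a positive definite hermitian metric $h$.
- $C:TM\to\operatorname{End}K$ is a holomorphic bundle map whose values $C_X$ commute.
- With $*$ denoting the $h$-adjoint, the curvature of $K$ satisfies the $tt^*$ equation
$$R^K(X,\bar X)=[C_X^*,C_X].\tag{1}$$

In [DH] this equation has $\kappa C_X\kappa$ in place of $C_X^*$. The two agree because $h=g(\cdot,\kappa\,\cdot)$, $\kappa^2=\mathrm{id}$ and $C_X$ is $g$-symmetric:
$$h(C_Xa,b)=g(a,C_X\kappa b)=h(a,\kappa C_X\kappa b).$$

**The multiplication.** The *unfolding condition* says that, for some holomorphic section $\zeta$ of $K$, the map $X\mapsto -C_X\zeta$ is an isomorphism $TM\to K$. The F-manifold multiplication $\circ$ and its holomorphic unit field $e$ are defined by
$$C_{X\circ Y}\zeta=-C_XC_Y\zeta,\qquad C_e\zeta=-\zeta .$$
An endomorphism that kills $\zeta$ and commutes with every $C_Z$ kills every $C_Z\zeta$, so it is zero. Hence $C_{X\circ Y}=-C_XC_Y$ and $C_e=-\mathrm{id}$. Thus $X\mapsto -C_X$ is an injective homomorphism of unital algebras.

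A point $t$ is *irreducible* if the algebra $T_tM$ is irreducible, that is, local. Then $T_tM=\mathbb Ce_t\oplus\mathfrak m$, where $\mathfrak m$ is the maximal ideal. As in every finite-dimensional local algebra, the elements of $\mathfrak m$ are nilpotent.

**The metric.** The bundle $\operatorname{End}K$ has the metric $h^{end}(A,B)=\operatorname{tr}(AB^*)$, which restricts to a metric $h^F$ on $F=C(TM)$. The *canonical metric* on $M$ is
$$h^M(X,Y)=\operatorname{tr}(C_XC_Y^*).$$
All three forms are positive definite, since $h$ is positive definite and $C$ is injective. We write $\langle\cdot,\cdot\rangle$ and $|\cdot|$ for each of them. The holomorphic sectional curvature of $h^M$ is
$$R^{sect}(X)=\frac{\langle R^M(X,\bar X)X,X\rangle}{|X|^4},\qquad X\ne0 .$$

**Theorem** (David–Hertling [DH, §4]). *For a $CV\oplus$-structure with the unfolding condition, the following hold.*

**(a)** *$R^{sect}(X)\le0$ for all $X\neq0$, and $R^{sect}(e)=0$.*

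**(b)** *Let $t$ be irreducible. The decomposition $T_tM=\mathbb Ce_t\oplus\mathfrak m$ extends, on a neighbourhood $V$ of $t$, to a decomposition*
$$T_pM=\mathbb Ce_p+U_p,\qquad \mathbb Ce_p\cap U_p=\{0\}\qquad(p\in V)$$
*with the following properties.*

- *(i) Each $U_p$ is a cone, and $\mathfrak m\subset U_t$.*
- *(ii) There is $k_0>0$ such that $R^{sect}(X)<-k_0$ for all $p\in V$ and $X\in U_p\setminus\{0\}$.*
- *(iii) For every $\lambda_0>0$ there is $k_1>0$ such that $R^{sect}(X)<-k_1$ whenever $p\in V$, $X-e_p\in U_p\setminus\{0\}$ and $|X-e_p|^2>\lambda_0|X|^2$.*

## 2. Previous work and what is new

Put
$$q(X)=\big|[C_X^*,C_X]\big|^2 .$$
The common starting point of the known arguments is the inequality
$$R^{sect}(X)\le-\frac{q(X)}{|X|^4}.\tag{2}$$
It is not new, and its ideas go back to Griffiths–Schmid [GS] and Simpson [S, p. 27]. David and Hertling obtain it from the curvature formula for a subbundle.

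Wang [W], Li [L] and Cadorel–Deng [CD] later studied the same metric for harmonic bundles. They combine (2) with explicit lower bounds for $|[A^*,A]|$ when $A$ is nilpotent. Li's bounds are sharp for each Jordan type. These results give the first half of (a), and negative curvature in nilpotent directions. They do not cover $R^{sect}(e)=0$ or the neighbourhood statement (b). Indeed, at a semisimple point near $t$, no non-zero $C_X$ is nilpotent. For those parts I know of no proof other than the one in [DH].

What is new here is a simpler proof of the full theorem, with the following changes.

| Step | Previous proofs | This proof |
|---|---|---|
| $R^{sect}(e)=0$ | Use the exact subbundle formula, and show from the axiom $D^{1,0}(C)=0$ that the second fundamental form vanishes along $e$ [DH]. | The length of $e$ is constant. |
| Nilpotent directions | Simultaneously diagonalise the real and imaginary parts of a symmetric matrix [DH, following HS], or prove a quantitative matrix inequality [W, L, CD]. | A nilpotent matrix has trace zero. |
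| The cones $U_p$ | Choose and extend a real orthonormal frame. Thicken the set of symmetric nilpotent matrices. Choose a subbundle extending $\mathfrak m$, and show by a second continuity argument that it stays in the thickening [DH]. | Take $U=e^\perp$. The same trace argument gives $U_t=\mathfrak m$. |

In particular, the proof uses no second fundamental form, no real structure, no bilinear form $g$, and not the axiom $D^{1,0}(C)=0$. So it also applies whenever the three properties listed in §1 and the unfolding condition hold.

The conclusion is also more precise. The cones become one canonical subbundle, defined on all of $M$, and (ii) and (iii) become two cases of a single inequality.

Inequality (2) is proved below as well. Both halves of (a) come from Bochner's identity, which takes two lines to derive.

## 3. Proof of the theorem

Fix $p\in M$ and $0\ne X\in T_pM$. Choose holomorphic coordinates centred at $p$ whose first member $z$ satisfies $\partial_z=X$ at $p$.

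Let $s$ be a holomorphic section of any hermitian holomorphic bundle near $p$. Since $D_{\bar z}s=0$, we have $\partial_z|s|^2=\langle D_zs,s\rangle$ and $D_{\bar z}D_zs=-R(\partial_z,\partial_{\bar z})s$. Differentiating once more gives Bochner's identity:
$$\partial_{\bar z}\partial_z|s|^2=|D_Xs|^2-\langle R(X,\bar X)s,s\rangle\qquad\text{at }p.\tag{3}$$

### Proof of (a)

Put $A=C_X$ and $N=[A^*,A]$, so that $N^*=N$. The Chern connection of $\operatorname{End}K$ is the one induced from $K$. By (1), its curvature on $(X,\bar X)$ is therefore $[N,\cdot\,]$. By cyclicity of the trace,
$$\langle[N,A],A\rangle=\operatorname{tr}\big(N(AA^*-A^*A)\big)=-|N|^2=-q(X).$$

Extend $X$ to a local holomorphic vector field $Z$ with $D_XZ=0$. For example, take $Z=\partial_z-zW$, where $W$ is holomorphic and $W(p)=D_X\partial_z$. The functions $|Z|^2$ and $|C_Z|^2$ are equal by the definition of $h^M$. Applying (3) to $s=Z$ and to $s=C_Z$ gives, at $p$,
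$$-\langle R^M(X,\bar X)X,X\rangle=\partial_{\bar z}\partial_z|Z|^2=|D_X(C_Z)|^2+q(X)\ \ge\ q(X).$$
This proves (2), and hence $R^{sect}\le0$.

Now take $X=e_p$ and $s=e$ in (3). The function $|e|^2=\operatorname{tr}(\mathrm{id})=n$ is constant, so
$$\langle R^M(e,\bar e)e,e\rangle=|D_ee|^2\ge0 .$$
Together with $R^{sect}\le0$, this gives $R^{sect}(e)=0$. ∎

### Proof of (b)

Let $U=e^\perp\subset TM$. Then $TM=\mathbb Ce\oplus U$, and each $U_p$ is a linear subspace, hence a cone. If $n=1$, then $U$ and $\mathfrak m$ are zero and there is nothing more to prove. So let $n\ge2$.

Let $Y\in\mathfrak m$, so that $C_Y$ is nilpotent. If $C_Y$ commutes with $B^*$, then $C_YB^*$ is nilpotent, and therefore
$$\langle C_Y,B\rangle=\operatorname{tr}(C_YB^*)=0 .$$
We use this twice.

- Taking $B=C_e=-\mathrm{id}$ gives $Y\perp e$. Hence $\mathfrak m\subset U_t$, with equality by dimension. This proves (i).
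- If $q(Y)=0$, we may take $B=C_Y$, and we get $Y=0$. Hence $q>0$ on $U_t\setminus\{0\}$.

Define
$$\mu(p)=\min\{\,q(Y):Y\in U_p,\ |Y|=1\,\}.$$
This function is continuous, because in a local orthonormal frame of $U$ it is the minimum of a continuous function over a fixed compact sphere. We have just shown that $\mu(t)>0$. Choose $0<k_0<\mu(t)$ and put $V=\{\mu>k_0\}$, an open neighbourhood of $t$.

Write a non-zero vector as $X=ce_p+Y$ with $c\in\mathbb C$ and $Y\in U_p$. Then $C_X=C_Y-c\cdot\mathrm{id}$, so $q(X)=q(Y)$. Since $q$ is homogeneous of degree four, (2) gives
$$R^{sect}(X)\le-\mu(p)\,\frac{|Y|^4}{|X|^4}.\tag{4}$$
Let $p\in V$ and $Y\neq0$. The case $c=0$ of (4) gives (ii). The case $c=1$ gives (iii), with $k_1=k_0\lambda_0^2$. ∎

## 4. Two complements

The proof is complete. The construction in [DH] has two features that are not part of the stated theorem: its cones are open away from $0$, and its constant $k_0$ can be chosen to depend only on $n$. Both can be recovered from (4).

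**Open cones.** Let $X^\perp$ be the component of $X$ in $e^\perp$. For $0<\delta<1$ put
$$U_p^\delta=\{0\}\cup\{X\in T_pM:\ |X^\perp|^2>\delta|X|^2\}.$$
This cone is open away from $0$, contains $e_p^\perp$, and meets $\mathbb Ce_p$ only in $0$. By (4) and the equality $(X-e_p)^\perp=X^\perp$, it satisfies (ii) and (iii) on the same $V$, with constants $k_0\delta^2$ and $k_0\delta^2\lambda_0^2$. As $\delta\to0$, these cones cover every vector outside $\mathbb Ce_p$. Thus, on $V$, we have $R^{sect}(X)=0$ if and only if $X$ is a multiple of $e$.

**An explicit constant.** For $n\ge 2$, at every irreducible point $t$,
$$\mu(t)\ge\frac{12}{n^3-n}.$$
This is the nilpotent case of Henrici's inequality [H]; see also [L]. We recall the short argument, as in [SS].

A nilpotent endomorphism $A$ has a strictly upper triangular matrix $(a_{ij})$ in some orthonormal basis. Put $N=[A^*,A]$ and $w_j=j-\frac{n+1}2$. Then $N_{jj}=\sum_i|a_{ij}|^2-\sum_l|a_{jl}|^2$, so
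$$\sum_jw_jN_{jj}=\sum_{i<j}(j-i)|a_{ij}|^2\ge|A|^2 .$$
Since $\sum_jw_j^2=\frac{n^3-n}{12}$, the Cauchy–Schwarz inequality gives $|A|^4\le\frac{n^3-n}{12}|N|^2$. Apply this to $A=C_Y$ with $Y\in U_t=\mathfrak m$.

Consequently, any $k_0$ with $0<k_0<12/(n^3-n)$ works in the theorem, and the single open set $V=\{\mu>k_0\}$ contains all irreducible points of $M$.

## References

[CD] B. Cadorel and Y. Deng, *Picard hyperbolicity of manifolds admitting nilpotent harmonic bundles*, arXiv:2107.07550.

[DH] L. David and C. Hertling, *Hermitian metrics on F-manifolds*, arXiv:1511.06637.

[GS] P. Griffiths and W. Schmid, *Locally homogeneous complex manifolds*, Acta Math. 123 (1969), 253–302.

[H] P. Henrici, *Bounds for iterates, inverses, spectral variation and fields of values of non-normal matrices*, Numer. Math. 4 (1962), 24–40.

[HS] C. Hertling and C. Sevenheck, *Curvature of classifying spaces for Brieskorn lattices*, arXiv:0712.3691.

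[L] Q. Li, *Nilpotent Higgs bundles and the Hodge metric on the Calabi-Yau moduli*, arXiv:2005.13939.

[S] C. Simpson, *Higgs bundles and local systems*, Publ. Math. IHÉS 75 (1992), 5–95.

[SS] C. Sabbah and C. Schnell, *Degenerating complex variations of Hodge structure in dimension one*, arXiv:2206.08166.

[W] X. Wang, *Curvature restrictions on a manifold with a flat Higgs bundle*, arXiv:1608.00777.
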